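\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\E{\mathbb E}
\newcommand\EE{\mathcal E}
\newcommand\GG{\mathcal G}
\newcommand\LL{\mathcal L}
\newcommand\WW{\mathcal W}
\newcommand\bb{\mathsf b}
\newcommand\ee{\mathsf e}
\newcommand\eps{\varepsilon}
\newcommand\la{\lesssim}
\newcommand\jx{\langle x\rangle}
\newcommand\jv{\langle v\rangle}
\newcommand\step[1]{\smallskip\noindent\emph{#1}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rems}[theo]{Remarks}

\begin{document}

\title[Sharp conditions for exponential stability]{Sharp conditions for the
exponential stability of slowly decaying solutions to the kinetic
Fokker--Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

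\begin{abstract}
We characterise the spaces $W^{\sigma,p}(m)$, $\sigma\in\{-1,0,1\}$,
$p\in[1,\infty]$, in which the kinetic Fokker--Planck semigroup is
exponentially stable.

(1) For an asymptotically homogeneous potential of degree $\beta\ge1$, and a
polynomial or stretched exponential function $m$ of the energy, we give a
necessary and sufficient condition, the essential growth bound and the optimal
rate. For the potentials of Mischler and Mouhot with $\beta\ge2$, stability in
$L^p(H^k)$ holds exactly when $k>d(1-1/p)(1/2+1/\beta)$. The extension to
$\sigma=\pm1$ that they expected is true for $\beta=2$ and false for $\beta>2$.

(2) On the torus we find the exact range of admissible polynomial weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
We study the kinetic Fokker--Planck equation with a confining potential,
\begin{equation}\label{pot}
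\partial_tf=-v\cdot\nabla_xf+\nabla\Psi(x)\cdot\nabla_vf
+\nabla_v\cdot(\nabla_vf+vf),\qquad (x,v)\in\R^d\times\R^d,
\end{equation}
and with flat confinement,
\begin{equation}\label{flat}
\partial_tf=-v\cdot\nabla_xf+\nabla_v\cdot(\nabla_vf+f\,\nabla\Phi(v)),
\qquad (x,v)\in\T^d\times\R^d .
\end{equation}
In both cases $S_t$ is the semigroup, $\mu$ is the equilibrium of mass one, and
$\Pi f=\langle f,1\rangle\mu$. Hypocoercivity \cite{HN,Vil,DMS} gives the
exponential decay of $S_t-\Pi$ in spaces such as $L^2(\mu^{-1/2})$. Building on
\cite{GMM}, Mischler and Mouhot \cite{MM} extended this decay to much larger
spaces, under sufficient conditions on the weight. We ask in which of these
spaces the decay actually holds, and at which rate.

We use the norms of \cite{MM}. With $1/p+1/p'=1$, they are
$\|f\|_{L^p(m)}=\|mf\|_p$,
\[
\|f\|_{W^{1,p}(m)}=\|mf\|_p+\|m\nabla f\|_p,\qquad
\|f\|_{W^{-1,p}(m)}=\sup_{\|u\|_{W^{1,p'}}\le1}|\langle mf,u\rangle| .
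\]
Here $W^{-1,p}$ is the dual of $W^{1,p'}$ if $p>1$, and the completion of $L^1$
if $p=1$. We call $S_t$ \emph{exponentially stable} in $\EE$ if the mass is a
bounded functional on $\EE$ and, for some $a<0$,
\begin{equation}\label{decay}
\forall\,t\ge0,\qquad \|S_tf-\Pi f\|_\EE\le C_ae^{at}\|f\|_\EE .
\end{equation}
Let $\|\cdot\|_e$ be the distance to the compact operators on $\EE$, and set
\[
a_0(\EE)=\lim_{t\to\infty}\tfrac1t\log\|S_t-\Pi\|,\qquad
a_e(\EE)=\lim_{t\to\infty}\tfrac1t\log\|S_t\|_e .
\]
In the stable case, $a_0$ is the infimum of the admissible $a$ in
\eqref{decay}. The essential growth bound $a_e$ is a lower bound for $a_0$.

\subsection{The main result for a confining potential}\mbox{}

\step{Potentials.} The function $\Psi\ge0$ is smooth. There are $\beta\ge1$ and
a positive $\Psi_\infty\in C^2(\R^d\setminus\{0\})$, homogeneous of degree
$\beta$, such that
\begin{equation}\label{hyp}
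\nabla^j(\Psi-\Psi_\infty)(x)=o(|x|^{\beta-j})\quad\text{as }|x|\to\infty,
\qquad j=0,1,2 .
\end{equation}
In \cite{MM}, $\Psi_\infty=|x|^\beta/\beta$. We put $H=1+\Psi+|v|^2/2$, so that
$\mu$ is proportional to $e^{-H}$, and $H_\infty=\Psi_\infty+|v|^2/2$.

\step{Weights.} For $s\in[0,1]$ and $k>0$, with $k<1$ if $s=1$, we take
\[
m=H^k\ \text{ if }s=0,\qquad m=\exp(kH^s/s)\ \text{ if }s>0 .
\]
Thus $m=e^{\phi(H)}$ with $\phi'(H)=kH^{s-1}$.

\step{Exponents.} We define
\[
s_c=\Big(\frac2\beta-1\Big)_+,\quad s_0=0,\quad
s_{-1}=\Big(2-\frac4\beta\Big)_+,\quad
s_1=\min\Big\{s_{-1},\frac{5\beta-4}{7\beta}\Big\},
\]
\[
\Lambda=\begin{cases}
2\beta/(\beta+2)&\text{if }\beta>2,\\
-\lim_{t\to\infty}t^{-1}\log\rho(t)&\text{if }\beta=2,\\
\min\{|\nabla\Psi_\infty(y)|^2:\ \Psi_\infty(y)=1\}&\text{if }\beta<2 .
\end{cases}
\]
Here $\rho(t)$ is the largest value of $H_\infty$ at time $t$ among the
solutions of $\ddot x+\dot x+\nabla\Psi_\infty(x)=0$ that start from
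$H_\infty=1$. For $\Psi_\infty=|x|^2/2$ one finds $\Lambda=1$. Finally we set
\begin{equation}\label{astar}
a_*=\begin{cases}
-\infty&\text{if }s>s_c,\\
d/p'-k\Lambda&\text{if }s=s_c<1,\\
-k(1-k)\Lambda&\text{if }s=s_c=1\ (\text{that is, }\beta=s=1),\\
d/p'&\text{if }s<s_c .
\end{cases}
\end{equation}
We write $\lambda=-a_0(L^2(\mu^{-1/2}))\in(0,\infty]$ for the hypocoercive
spectral gap.

\begin{theo}\label{main}
Consider \eqref{pot} in $\EE=W^{\sigma,p}(m)$, where $\sigma\in\{-1,0,1\}$ and
$p\in[1,\infty]$.
\begin{enumerate}
\item The operators $S_t$, $0\le t\le1$, are uniformly bounded on $\EE$ if and
only if $s\ge s_\sigma$. In that case $a_e(\EE)=a_*$.
\item The semigroup is exponentially stable in $\EE$ if and only if
$s\ge s_\sigma$ and $a_*<0$. In that case
\[
a_0(\EE)=\max\{a_*,-\lambda\}.
\]
\item If $0<s<s_\sigma$, the estimate in \eqref{decay} still holds for $t\ge4$
and every $a>-\lambda$.
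\end{enumerate}
\end{theo}

\begin{cor}\label{coro}
Let $\Psi_\infty=|x|^\beta/\beta$. Exponential stability in $W^{\sigma,p}(H^k)$
holds if and only if
\[
\big(\beta=2,\ \text{or }\beta>2\text{ and }\sigma=0\big)\qquad\text{and}\qquad
k>\frac d{p'}\Big(\frac12+\frac1\beta\Big).
\]
The optimal rate is then $\min\{\lambda,\ 2\beta k/(\beta+2)-d/p'\}$.
\end{cor}

\begin{rems}
(1) For $p>1$, the condition on $k$ in the corollary says exactly that
$L^p(H^k)\subset L^1$. The main theorem of \cite[Section 4]{MM} requires
$\sigma=0$ and $k>k(d,p)$, where $k(d,p)>d/p'+3/2$, and it does not identify the
rate.

(2) The remarks following that theorem anticipate an extension to
$\sigma=\pm1$ for polynomial weights. Corollary~\ref{coro} proves it for
$\beta=2$, with no loss on $k$, and disproves it for $\beta>2$ and every $k$.

(3) In the arXiv version of \cite{MM}, that theorem is stated for all
$\beta\ge1$ and all weights $e^{\kappa H^s}$ with $\kappa>0$, $0<s<1$. For
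$\beta<2$ this range has to be reduced: one needs $s>2/\beta-1$, or
$s=2/\beta-1$ and $\kappa s\Lambda>d/p'$.

(4) In weighted $L^1$ spaces, sufficient conditions classically follow from
Lyapunov functions and Harris' theorem, see \cite{Wu}. Cao \cite{Cao2} carried
this method to $L^p(m)$ and to more general forces, and treated $\beta<1$ in
\cite{Cao1}. Sharp smoothing estimates in $L^p(\mu^{-1/2})$, $1<p<\infty$, for
at most quadratic potentials are proved in \cite{ABL}. For the spatially
homogeneous harmonic operator, the dependence of the essential spectrum on a
polynomial weight is known from \cite{GW}. We know of no earlier necessary and
sufficient condition for \eqref{pot} in these scales of spaces, nor of the
formula \eqref{astar} or the thresholds $s_{\pm1}$.

(5) Our constant $C_a$ comes from a compactness argument and is not
constructive. When $\beta>2$, $s=0$ and $\sigma=\pm1$, we do not decide whether
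$S_t$ is bounded for a fixed $t>0$. The Wasserstein estimate of \cite{MM} is not
revisited here.
\end{rems}

\subsection{The main result for flat confinement}
Let $\Phi$ be smooth and equal to $\jv^\gamma/\gamma$ plus a constant for large
$|v|$, where $\gamma\ge2$ and $\jv=(1+|v|^2)^{1/2}$. By the main theorem of
\cite[Section 3]{MM}, equation \eqref{flat} is exponentially stable in
$W^{\sigma,p}(\jv^k)$ whenever
\begin{equation}\label{MMflat}
k>|\sigma|+|\sigma|\sqrt d\,(\gamma-2)+(d+\gamma-2)/p' .
\end{equation}

\begin{theo}\label{torus}
Let $k>0$, $\sigma\in\{-1,0,1\}$ and $p\in[1,\infty]$. Equation \eqref{flat} is
exponentially stable in $W^{\sigma,p}(\jv^k)$ if and only if
\[
k>\frac d{p'}\quad\text{when }\gamma=2,\qquad
k\ge\frac{d+\gamma-2}{p'}+(\gamma-1)\sigma_+\quad\text{when }\gamma>2 .
\]
\end{theo}

\subsection{Method and plan of the paper}
Section~\ref{s2} contains two abstract lemmas. The second one is a standard
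argument on consistent operators (compare \cite{Dav}), which we use in place of
the factorization of \cite{GMM,MM}. Section~\ref{s3} proves Theorem~\ref{main}
for $\sigma=0$. It uses a rescaled and saturated form of the multiplier
$x\cdot v/H$ of \cite{MM}, and an analysis of trajectories at high energy in the
spirit of \cite{RT,HM}. Section~\ref{s4} treats $\sigma=\pm1$. Its derivative
formula is of the type found in \cite{Zh,GuW}, and is derived by the martingale
method of \cite{Th}. Section~\ref{s5} proves Theorem~\ref{torus}.

We write $z=(x,v)$ and $\check z=(x,-v)$. By \emph{Schur's test} we mean that a
kernel operator bounded on $L^1$ and $L^\infty$ is bounded on every $L^q$, with
the interpolated norm.

\section{Essential norms and change of functional space}\label{s2}

\begin{lem}\label{ess}
Let $Tf(z')=\int q(z,z')f(z)\,dz$ with $q\ge0$ continuous. Assume that
$H^jTH^{-j}$ is bounded on $L^1$ and $L^\infty$ for $j=0,\pm1$. Then, on $L^p$,
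\begin{equation}\label{up}
\|T\|_e\le\big(\limsup_{z\to\infty}T^*1\big)^{1/p}
\big(\limsup_{z\to\infty}T1\big)^{1/p'} .
\end{equation}
If $A_n,B_n$ are bounded sets of positive measure that leave every compact set,
then
\begin{equation}\label{low}
\|T\|_e\ge\limsup_n\ (|A_n|/|B_n|)^{1/p'}\inf_{A_n}T^*1_{B_n} .
\end{equation}
\end{lem}

\begin{proof}
Let $\chi_R=1_{\{H\le R\}}$. The operator $\chi_{R}T\chi_{R'}$ is compact, since
$q$ is uniformly continuous on compact sets. The operators
$(1-\chi_{R'})T\chi_R$ and $\chi_RT(1-\chi_{R'})$ have norm $O(R/R')$. Hence
$T\chi_R$ and $\chi_RT$ are compact. Schur's test for $(1-\chi_R)T(1-\chi_R)$
gives \eqref{up} as $R\to\infty$.

For \eqref{low}, we may take the $A_n$ disjoint after extracting a subsequence.
Put $f_n=|A_n|^{-1/p}1_{A_n}$ and $g_n=|B_n|^{-1/p'}1_{B_n}$, and let $K$ be
compact. If $p<\infty$, then $\|(1-\chi_R)K\|\to0$ as $R\to\infty$. If
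$p=\infty$, then $f_n\to0$ weakly, because $\sum|\ell(f_n)|\le\|\ell\|$ for
every bounded functional $\ell$. In both cases $\langle Kf_n,g_n\rangle\to0$, so
$\|T-K\|\ge\limsup\langle f_n,T^*g_n\rangle$.
\end{proof}

Let $r$ and $r_e$ denote the spectral radius and the essential spectral radius.

\begin{lem}\label{change}
Let $T$ be bounded on $\EE=L^p(m)$ and on $E=L^2(m_0)$, and suppose that its
powers on the two spaces agree on $C_c$. If $p=\infty$, assume that $T$ is the
adjoint of an operator on $L^1(1/m)$. If $r_e(E)\le r_e(\EE)$, then
$r(\EE)=\max\{r_e(\EE),r(E)\}$.
\end{lem}

\begin{proof}
Both resolvents are meromorphic in $\{|\zeta|>r_e(\EE)\}$. For $f,g\in C_c$, the
function $\langle(\zeta-T)^{-1}f,g\rangle$ has the same Neumann series at
infinity in the two spaces. It is therefore the same meromorphic function. A
Laurent coefficient of a resolvent vanishes if and only if all these matrix
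elements of it vanish. This follows from the density of $C_c$ in the space or,
if $p=\infty$, in its predual. So the two spectra coincide in that region.
\end{proof}

\section{Potential confinement: Lebesgue spaces}\label{s3}

\subsection{A pair of Feynman--Kac semigroups}
Assumption \eqref{hyp} and Euler's identity give $1+\Psi\asymp\jx^\beta$,
$1+|\nabla\Psi|\asymp\jx^{\beta-1}$, $|\nabla^2\Psi|\la\jx^{\beta-2}$, and
$x\cdot\nabla\Psi\sim\beta\Psi$ at infinity.

The kernel of $S_t$ is the transition density $p_t(z,z')$ of the Langevin
process. It is smooth by H\"ormander's theorem \cite{Hor}, and satisfies the
classical symmetry $e^{-H(z)}p_t(z,z')=e^{-H(z')}p_t(\check z',\check z)$. Set
$\phi_+=\phi$, $\phi_-=H-\phi$, and
\[
q^\pm_t(z,z')=e^{\phi_\pm(H(z'))-\phi_\pm(H(z))}p_t(z,z'),\qquad
Q_t^\pm u(z)=\int q_t^\pm(z,z')u(z')\,dz' .
\]
Then
\begin{equation}\label{sym}
q_t^+(z,z')=q_t^-(\check z',\check z).
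\end{equation}
So $mS_tm^{-1}$ is the adjoint of $Q_t^+$, and it equals $Q_t^-$ up to the
reflection $z\mapsto\check z$. We omit the sign when a statement holds for both
signs. The generator of $Q_t$ is $\GG+W$, where
\begin{gather*}
\GG=\Delta_v+v\cdot\nabla_x-\bb\cdot\nabla_v,\qquad \bb=bv+\nabla\Psi,\qquad
b_\pm=\pm(1-2\phi'),\\
W_\pm=d\phi_\pm'+\phi_\pm''|v|^2-\phi'(1-\phi')|v|^2 .
\end{gather*}
Let $Z=(X,V)$ solve $dX=V\,dt$, $dV=-\bb(Z)\,dt+\sqrt2\,dB$, $Z_0=z$. This
process does not explode, since $\GG H\la H$. Girsanov's theorem gives
\begin{equation}\label{FK}
Q_tu(z)=\E[\WW_t\,u(Z_t)],\qquad \WW_t=\exp\int_0^tW(Z_\tau)\,d\tau .
\end{equation}
With $D=H^{s-1}|v|^2$, direct differentiation shows that $b$ and $\nabla_v\bb$
are bounded and that
\begin{equation}\label{coef}
W\le C-cD,\qquad |W|+|\nabla W|\la1+D,\qquad
|\nabla_x(bv)|\la\jx^{\beta/2-1}.
\end{equation}
In particular $|\nabla_x\bb|\la1+\jx^{\beta-2}$.

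\subsection{Dissipativity estimates}
Define
\[
\nu=\Big(\min\Big\{s,\frac{s+1-2/\beta}3\Big\}\Big)_+,\qquad \Theta=H^\nu+D .
\]
Then $\nu>0$ if and only if $s>s_c$. We write $g\prec\Theta$ if
$|g|\le\eps\Theta+C_\eps$ for every $\eps>0$. A smooth function $M(t,z)>0$ on
$[0,1]\times\R^{2d}$, even in $v$, is called \emph{tame} if
\[
|\nabla_vM|\la M,\qquad (|\partial_tM|+|\GG_\pm M|)/M\prec\Theta .
\]
The function $H$ is tame. So are sums, products and real powers of tame
functions. If $M=M(z)$ is tame and $\log M\prec\Theta$, then $M^t$ is tame.

\begin{lem}\label{dissip}
There are $\delta>0$ and a smooth $w:\R^{2d}\to[\frac12,2]$, with $\nabla_vw$
bounded, such that for every tame $M$ and $j\in\{1,2\}$,
\begin{equation}\label{lyap}
(\partial_t+\GG+jW+2\delta\Theta)(wM)\le C_M\,wM .
\end{equation}
Consequently, for $t\le1$,
\begin{equation}\label{mom}
\E\Big[\WW_t^j\,e^{\delta\int_0^t\Theta(Z_\tau)d\tau}M(t,Z_t)\Big]
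+\E\int_0^t\WW_\tau^j\,\Theta(Z_\tau)M(\tau,Z_\tau)\,d\tau\la M(0,z).
\end{equation}
\end{lem}

\begin{proof}
It suffices to find $w$ with $(\GG+W+3\delta\Theta)w\le C$. Indeed \eqref{lyap}
then follows from $W\le C$ and tameness, and \eqref{mom} follows from It\^o's
formula, localisation and Fatou's lemma.

If $\nu=0$, take $w=1$. Otherwise let $\xi=H^{\nu-1}x\cdot v$. Since
$\nu\le1-1/\beta$, both $\nabla_v\xi$ and $\Delta_v\xi$ are bounded. Moreover
$|v\cdot\nabla_v\xi|\la|\xi|$. Hence
\[
\GG\arctan\xi=\frac{H^{\nu-1}(|v|^2-x\cdot\nabla\Psi)}{1+\xi^2}+O(1)
\le C(1+D)-\frac{cH^\nu}{1+\xi^2},
\]
where we used $\nu\le s$. Next, $H^\nu/(1+\xi^2)\ge H^\nu-H^\nu\xi^2$, and
$H^\nu\xi^2\la H^{3\nu-2+2/\beta}|v|^2\le D$. Therefore
$\GG\arctan\xi\le C(1+D)-cH^\nu$. By \eqref{coef}, the function
$w=1+\eps\arctan\xi$ works for small $\eps$.
\end{proof}

\begin{cor}\label{gain}
Let $M=M(z)$ be tame and $q\in[1,\infty]$. Then $MQ_tM^{-1}$ is bounded on
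$L^q$, locally uniformly in $t\ge0$. If $\log M\prec\Theta$, then $MQ_1$ is
bounded on $L^q$.
\end{cor}

\begin{proof}
By \eqref{mom}, $Q_tM^{\pm1}\la M^{\pm1}$. In the second case, the choices $M^t$
and $M^{t-1}$ give $Q_1M\la1$ and $MQ_11\la1$. We conclude by \eqref{sym} and
Schur's test.
\end{proof}

Thus $S_t$ is locally uniformly bounded on $L^p(m)$, and Lemma~\ref{ess} applies
to $T=mS_tm^{-1}$, with $T^*1=Q_t^+1$ and $T1(z)=Q_t^-1(\check z)$.

\subsection{The essential growth bound}

\begin{prop}\label{ae}
We have $a_e(L^p(m))=a_*$.
\end{prop}

\begin{proof}
If $s>s_c$, then $\log H\prec\Theta$, so $Q_1^\pm1\la1/H$. By \eqref{up}, $S_1$
is compact. From now on $s\le s_c$.

\step{Step 1. Reduction to trajectories.}
Fix $t\ge1$, a continuous path $B$, and initial points $z_n=(x_n,v_n)$ with
$E_n=H(z_n)\to\infty$. Since $\WW_t\le e^{Ct}$, pathwise limits pass to the
expectation in \eqref{FK} by Fatou's lemma. Subsequences will be chosen
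according to $(z_n)$ only.

Put $U=V-\sqrt2B$ and $h=H(X,U)$. Then
\begin{equation}\label{hdot}
\dot h=-b\,U\cdot V+\sqrt2\,B\cdot\nabla\Psi(X)
=-b|U|^2+O(h^{1/2}+h^{1-1/\beta}).
\end{equation}
Hence $H(Z_\tau)\sim h\asymp E_n$ uniformly on $[0,t]$. If $s<1$, it follows
that $b_\pm\to\pm1$ along the trajectory. With $I_n=\int_0^tD(Z_\tau)\,d\tau$ we
also get
\[
\log\WW_t^+=-(k+o(1))I_n+o(1),\qquad \log\WW_t^-=dt-(k+o(1))I_n+o(1).
\]
For $s<1$, Lemma~\ref{ess} therefore gives two criteria.
\begin{itemize}
\item[(U)] If $\liminf I_n\ge I$ for both signs and all $(z_n)$, then
$\|S_t\|_e\le e^{dt/p'-kI}$.
\item[(L)] Take the sign $+$ and sets as in Lemma~\ref{ess}, with
$|A_n|\ge c\,e^{dt}|B_n|$. Suppose that $z_n\in A_n$ implies $Z_t\in B_n$ for
large $n$, and $\limsup I_n\le I$. Then $\|S_t\|_e\ge c^{1/p'}e^{dt/p'-kI}$.
\end{itemize}
Below, $c$ does not depend on $t$.

\step{Step 2. The case $\beta>2$, $s=0$.}
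Here $X\cdot U/h=O(h^{1/\beta-1/2})\to0$, and $\dot h/h$ is bounded. The virial
identity reads
\[
\frac d{d\tau}(X\cdot U)=V\cdot U-bX\cdot V-X\cdot\nabla\Psi
=\Big(1+\frac\beta2\Big)|U|^2-\beta h+o(h).
\]
Integrating the derivative of $X\cdot U/h$ yields $I_n\to\Lambda t$, so (U)
holds with $I=\Lambda t$. For the sign $+$, \eqref{hdot} then gives
$H(Z_t)\sim e^{-\Lambda t}E_n$. By scaling,
\begin{equation}\label{vol}
|\{H\le R\}|\sim c_0R^{d/2+d/\beta}\quad\text{as }R\to\infty,
\end{equation}
and $d/2+d/\beta=d/\Lambda$. So (L) holds with $I=\Lambda t$,
$A_n=\{n\le H\le2n\}$ and $B_n=\{n/2\le e^{\Lambda t}H\le3n\}$.

\step{Step 3. The case $\beta=2$, $s=0$.}
The field $\nabla\Psi_\infty$ is Lipschitz, and $\nabla\Psi(Rx)/R$ converges to
it locally uniformly as $R\to\infty$. The damped flow $\zeta\mapsto\zeta_t$ that
defines $\rho$ is homogeneous of degree one and has Jacobian $e^{-dt}$. Hence
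$\rho$ is submultiplicative and $\rho(t)\ge e^{-\Lambda t}$. Comparing the
volumes of the sublevel sets of $H_\infty$ gives $\rho(t)\ge e^{-t}$, that is,
$\Lambda\le1$.

Along a subsequence, $Z/\sqrt{E_n}$ converges uniformly to a nonzero solution of
$\ddot x\pm\dot x+\nabla\Psi_\infty(x)=0$. Then
$I_n\to\int_0^t|\dot x|^2/H_\infty$, which is the absolute value of the
increment of $\log H_\infty$. This is at least $-\log\rho(t)$; for the sign $-$,
reverse time to see it. So (U) holds with $I=-\log\rho(t)$.

Choose a closed ball $A\not\ni0$ on which
$H_\infty(\zeta_t)\ge\frac12\rho(t)H_\infty(\zeta)$. Choose a compact
neighbourhood $A'\not\ni0$ of its image under the flow, with
$|A'|\le2e^{-dt}|A|$. Then (L) holds with $A_n=nA$, $B_n=nA'$ and
$I=\Lambda t+\log2$.

\step{Step 4. The case $\beta<2$, $s<1$.}
Let $G_n=E_n^{1-1/\beta}$. Then $|\nabla\Psi(X)|\la G_n$ and
$E_n^{s_c-1}=G_n^{-2}$. Suppose that $|v_n|\la r_n$, where
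$G_n\la r_n=o(E_n^{1/2})$. Then $|V|\la r_n=o(E_n^{1/\beta})$. Along a
subsequence we get, uniformly on $[0,t]$,
\begin{equation}\label{frozen}
\frac X{E_n^{1/\beta}}\to y,\quad\Psi_\infty(y)=1,\quad\frac{H(Z)}{E_n}\to1,
\quad\frac{\nabla\Psi(X)}{G_n}\to g:=\nabla\Psi_\infty(y).
\end{equation}

If $s<s_c$, we use (U) with $I=0$. Let $s=s_c$, so that $\beta>1$ and
$G_n\to\infty$. If $|v_n|/G_n\to\infty$, then $|V|\asymp|v_n|$ and
$I_n\to\infty$. Otherwise \eqref{frozen} holds along a subsequence, and
$V/G_n\to\eta$ with $\dot\eta=\mp\eta-g$. Minimising over $\eta(0)$, we obtain
\[
I_n\to\int_0^t|\eta|^2\ge|g|^2\big(t-2\tanh(t/2)\big)\ge\Lambda(t-2)
\qquad(t\ge2).
\]
So (U) holds with $I=\Lambda(t-2)$.

For (L), let $y$ realise the minimum in the definition of $\Lambda$, and let
$r_n=n^\theta$. If $s=s_c$, take $\theta=1-1/\beta$ and
$g_0=\nabla\Psi_\infty(y)$. If $s<s_c$, take $1-1/\beta<\theta<(1-s)/2$ and
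$g_0=0$. With $L=|g_0|t+2$, set
\begin{align*}
A_n&=\{|x-n^{1/\beta}y|\le Lr_n,\ |v+r_ng_0|\le r_n\},\\
B_n&=\{|x-n^{1/\beta}y|\le2Lr_n,\ |v+r_ng_0|\le2e^{-t}r_n\}.
\end{align*}
Then $|A_n|=4^{-d}e^{dt}|B_n|$. For $z_n\in A_n$ we have $E_n\sim n$. By
\eqref{frozen}, every limit $\eta$ of $V/r_n$ solves $\dot\eta=-\eta-g_0$, so
$|\eta(\tau)+g_0|\le e^{-\tau}$. Thus $Z_t\in B_n$ for large $n$. Moreover
$\limsup I_n\le\Lambda t+C$ if $s=s_c$, and $I_n\to0$ if $s<s_c$.

\step{Step 5. The case $\beta=s=1$.}
Now $Q^-$ is $Q^+$ with $k$ replaced by $1-k$, so we study $Q^+$. If
$|v_n|\to\infty$, then $I_n\to\infty$ and $Q_t^+1(z_n)\to0$. If $v_n\to v$, then
\eqref{frozen} holds along a subsequence with $G_n=1$. In that case
$Q_t^+1(z_n)\to\bar Q_t1(v)$, where $\bar Q_t$ is the Feynman--Kac semigroup of
\[
\Delta_v-((1-2k)v+g)\cdot\nabla_v+dk-k(1-k)|v|^2 .
\]
The function $u_0=\exp(-k|v|^2/2+kg\cdot v)$ is an eigenfunction, with
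eigenvalue $-k(1-k)|g|^2$. Conjugation by $u_0$ gives an Ornstein--Uhlenbeck
operator, and
\[
\bar Q_tu(v)=e^{-k(1-k)|g|^2t}\,u_0(v)\,\E[(u/u_0)(Y)],
\]
where $Y$ is Gaussian with mean $e^{-t}v+(1-e^{-t})(2k-1)g$ and covariance
$(1-e^{-2t})\mathrm{Id}$. Since $k<1$, we have
$\E[1/u_0(Y)]\le C\exp(Ce^{-2t}|v|^2)$. Hence
$\bar Q_t1\le Ce^{-k(1-k)\Lambda t}$ for large $t$, uniformly in $v$ and $g$.
Now \eqref{up} gives $a_e\le a_*$.

For a minimising $y$, the same formula gives
$\bar Q_t1_{\{|v|\le1\}}\ge ce^{-k(1-k)\Lambda t}$ on $\{|v|\le1\}$. We obtain
$a_e\ge a_*$ from \eqref{low}, with $A_n=\{|x-ny|\le\sqrt n,\ |v|\le1\}$ and
$B_n=\{|x-ny|\le2\sqrt n,\ |v|\le1\}$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main} for $\sigma=0$}\label{end0}
By \cite{DMS}, $\lambda>0$ as soon as three conditions hold: $e^{-\Psi}$
satisfies a Poincar\'e inequality, $|\nabla^2\Psi|\la1+|\nabla\Psi|$, and
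$\Delta\Psi\le C+\eps|\nabla\Psi|^2$ with $\eps$ small. The last two follow from
\eqref{hyp}. The first follows from
$\liminf_{|x|\to\infty}x\cdot\nabla\Psi/|x|>0$, by \cite{BBCG}.

If $a_*\ge0$, then \eqref{decay} fails, because $\Pi$ has finite rank. Let
$a_*<0$. Then $1/m\in L^{p'}$. This is clear if $s>0$. If $s=0$, it follows from
\eqref{vol} and $\Lambda\le2\beta/(\beta+2)$. Hence $\Pi$ is bounded on
$L^p(m)$.

The space $E=L^2(\mu^{-1/2})$ corresponds to $p=2$, $s=1$, $k=1/2$. By
Proposition~\ref{ae}, $a_e(E)=-\infty$ if $\beta>1$, and $a_e(E)=-\Lambda/4$ if
$\beta=1$. In both cases $a_e(E)\le a_*$. We apply Lemma~\ref{change} to
$T=S_1-\Pi$, whose powers are $S_n-\Pi$. It gives
$a_0(L^p(m))=\max\{a_*,-\lambda\}$. \qed

\section{Potential confinement: Sobolev spaces}\label{s4}

\subsection{The weight carried by the Sobolev norm}
Set
\[
\Xi=\jx^{2\beta-2}+|v|^2\asymp1+|\nabla H|^2,\qquad
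\Gamma=(1+H^{2s-2}\Xi)^{1/2}\asymp1+|\nabla\log m| .
\]

\begin{lem}\label{hardy}
With $h=mf$, we have $\|f\|_{W^{1,p}(m)}\asymp\|\nabla h\|_p+\|\Gamma h\|_p$.
\end{lem}

\begin{proof}
Let $g=m\nabla f=\nabla h-h\nabla\log m$. It is enough to prove that
$\|\Gamma h\|_p\la\|h\|_p+\|g\|_p$. The field
$\mathsf n=\nabla H/\langle\nabla H\rangle$ and its divergence are bounded. We
also have $|\nabla\Gamma|\la\Gamma$ and
$\mathsf n\cdot\nabla\log m\ge c\Gamma-C$.

Suppose first that $h$ has compact support and $p<\infty$. Multiply the identity
$(\mathsf n\cdot\nabla\log m)h=\mathsf n\cdot\nabla h-\mathsf n\cdot g$ by
$|\Gamma h|^{p-1}\operatorname{sgn}h$ and integrate by parts. This gives
\[
c\|\Gamma h\|_p^p\le(C\|h\|_p+\|g\|_p)\|\Gamma h\|_p^{p-1},
\]
with constants independent of $p$. The case $p=\infty$ follows in the limit, and
general $h$ by truncation.
\end{proof}

\begin{lem}\label{gamma}
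\begin{enumerate}
\item If $s\ge s_1$, then $\Gamma$ is tame. If $\beta\le2$, then also
$\log\Gamma\prec\Theta$.
\item If $s\ge s_{-1}$, then $|\nabla\bb|\la\Theta$.
\item If $s_1\le s<s_{-1}$, then $|\nabla\bb|\la\Theta^{1/2}\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|\nabla_v\Xi|\la\Xi$ and $|\GG\Xi|\la\Xi+|v|\jx^{2\beta-3}$. So $\Xi$
and $\Gamma$ are tame as soon as $\varkappa:=|v|\jx^{2\beta-3}/\Xi\prec\Theta$.

\step{Step 1. The case $\beta\le2$.} Then $\varkappa$ and $\nabla\bb$ are
bounded. Moreover $\Gamma^2\la1+D+H^{2s-2/\beta}$. The last term is bounded if
$\nu=0$, and $\log H\prec\Theta$ if $\nu>0$. So $\log\Gamma\prec\Theta$.

\step{Step 2. The case $\beta>2$, $s\ge s_1$.} Either $s\ge2-4/\beta$, or
$\beta>8/3$ and $s>1/2$. In both cases
\[
s>\frac{\beta-2}{2\beta-2}>\frac12-\frac1\beta,\qquad\text{hence}\qquad
\nu=\frac{s+1-2/\beta}3>\frac12-\frac1\beta .
\]
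If $s\ge2-4/\beta$, then $\nu\ge1-2/\beta$, which proves (2). For (1) and (3) we
distinguish two regions.

Where $|v|^2\le H$, we have $\jx\asymp H^{1/\beta}$. Thus
$\varkappa\la H^{1/2-1/\beta}=o(H^\nu)$. Also
$\Theta^{1/2}\Gamma\gtrsim H^{\nu/2+s-1/\beta}$. This dominates
$\jx^{\beta-2}\asymp H^{1-2/\beta}$ precisely when $7s\ge5-4/\beta$.

Where $|v|^2\ge H$, we have $\Theta\ge H^s$ and $\Xi\ge H$. Thus
\[
\varkappa\le|v|\,\Xi^{-1/(2\beta-2)}\la H^{(\beta-2)/(2\beta-2)}=o(H^s).
\]
Also $\jx^{\beta-2}\le\Xi^{1/2}H^{-1/(2\beta-2)}$, while
$\Theta^{1/2}\Gamma\ge\Xi^{1/2}H^{3s/2-1}$. So (3) holds in this region if
$s\ge(2\beta-3)/(3\beta-3)$. This is satisfied, because
\[
\frac{5\beta-4}{7\beta}-\frac{2\beta-3}{3\beta-3}
=\frac{(\beta-3)^2+3}{21\beta(\beta-1)}>0 .\qedhere
\]
\end{proof}

\subsection{Regularisation estimates}
In this subsection $q\in[1,\infty]$, $0<t\le1$ and $u\in C_c^\infty$. The final
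estimates extend to general $u$ by density if $q<\infty$, and by bounded
pointwise approximation if $q=\infty$.

\begin{lem}\label{jac}
The function $\nabla Q_tu(z)$ is continuous on $[0,1]\times\R^{2d}$ and is
$O(e^{C\sqrt{H(z)}})$. If $s\ge s_{-1}$, then
$\|\nabla Q_tu\|_q\la\|u\|_{W^{1,q}}$.
\end{lem}

\begin{proof}
Let $\bar H=\sup_{\tau\le1}H(Z_\tau)$. The process $\sqrt{H(Z)}$ has drift
$O(\sqrt H)$ and a bounded diffusion coefficient. Hence, for every $A>0$,
\begin{equation}\label{expm}
\E\,e^{A\sqrt{\bar H}}\le C_A\,e^{CA\sqrt{H(z)}} .
\end{equation}
The noise is additive, so $Z_\tau$ is pathwise $C^1$ in $z$. The columns $(X',V')$
of its Jacobian $J_\tau$ satisfy
\[
\dot X'=V',\qquad |\dot V'|\la|\nabla_x\bb|\,|X'|+|V'| .
\]
Gronwall's lemma for $\sqrt{\bar H}\,|X'|+|V'|$ gives
$|J_\tau|\la e^{C\sqrt{\bar H}}$. By \eqref{expm} we may differentiate
\eqref{FK}:
\[
\nabla Q_tu(z)=\E\Big[\WW_t\Big(J_t^{T}\nabla u(Z_t)
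+u(Z_t)\int_0^tJ_\tau^T\nabla W(Z_\tau)\,d\tau\Big)\Big].
\]
This proves the first assertion.

Let $s\ge s_{-1}$. By Lemma~\ref{gamma}(2), the quantity $|X'|+\eps|V'|$ grows
at a rate at most $C_\eps+C\eps\Theta$. For small $\eps$ this gives
$|J_\tau|\la e^{\frac\delta2\int_0^t\Theta}$ for $\tau\le t$. By \eqref{coef},
$\int_0^t|\nabla W|$ obeys the same bound. Therefore
$|\nabla Q_tu|\la\tilde Q_t(|u|+|\nabla u|)$, where $\tilde Q_t$ is given by
\eqref{FK} with $W+\delta\Theta$ in place of $W$.

By \eqref{mom}, $\tilde Q_t^\pm$ is bounded on $L^\infty$. Expand
$e^{\delta\int\Theta}$ in a series of positive terms. Since $\Theta$ is even in
$v$, this shows that the kernels of $\tilde Q_t^\pm$ satisfy \eqref{sym}.
Schur's test concludes the proof.
\end{proof}

\begin{lem}\label{bismut}
Let $M=M(z)\ge1$ be tame, with $|\nabla\bb|\la\Theta^{1/2}M$. Let
$\alpha:[0,t]\to\R^d$ be a path with $C^2$ norm at most $C_0$, and put
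$\ee_\tau=(\alpha(\tau),\dot\alpha(\tau))$. Then, uniformly in $t\le1$,
\[
\|\ee_0\cdot\nabla Q_tu-Q_t(\ee_t\cdot\nabla u)\|_q\la\|Mu\|_q .
\]
\end{lem}

\begin{proof}
The operator on the left has the kernel
$K=(\ee_0\cdot\nabla_z+\ee_t\cdot\nabla_{z'})q_t$.

\step{Step 1. A derivative formula.}
The function $u_\tau=Q_{t-\tau}u$ is smooth for $\tau<t$ and solves
$(\partial_\tau+\GG+W)u_\tau=0$. With $F=\ddot\alpha+\ee_\tau\cdot\nabla\bb$,
differentiation gives
\[
(\partial_\tau+\GG+W)(\ee_\tau\cdot\nabla u_\tau)
=F\cdot\nabla_vu_\tau-(\ee_\tau\cdot\nabla W)u_\tau .
\]
Put
\[
N_\tau=\int_0^\tau F\cdot dB,\qquad
Y_\tau=\int_0^\tau\ee_r\cdot\nabla W(Z_r)\,dr-\frac{N_\tau}{\sqrt2}.
\]
By It\^o's formula,
$\WW_\tau\big(\ee_\tau\cdot\nabla u_\tau(Z_\tau)+Y_\tau u_\tau(Z_\tau)\big)$ is
a local martingale. Its supremum is integrable, by Lemma~\ref{jac},
\eqref{expm} and Doob's inequality. Therefore
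\[
\int K(z,z')u(z')\,dz'=\E[\WW_tY_t\,u(Z_t)] .
\]

\step{Step 2. Weighted bounds.} We claim that, for $j\in\{0,-1\}$,
\begin{equation}\label{row}
\int|K(z,z')|M(z')^j\,dz'\le\E[\WW_t|Y_t|M(Z_t)^j]\la M(z)^{j+1}.
\end{equation}
The first term of $Y_t$ is $O(e^{\delta\int_0^t\Theta})$, so \eqref{mom}
controls its contribution. For the second, let $\mathsf w=wM^{2j}$. By
\eqref{lyap}, the drift of $\WW^2N^2\mathsf w(Z)$ is
\[
\WW^2\big(N^2(\GG+2W)\mathsf w+\mathsf w|F|^2
+2\sqrt2\,NF\cdot\nabla_v\mathsf w\big)\le C\WW^2\mathsf w\,(N^2+|F|^2).
\]
We have $|F|^2\la\Theta M^2$. Localisation, Gronwall's lemma and \eqref{mom}
give
\[
\E[\WW_t^2N_t^2M(Z_t)^{2j}]\la\E\int_0^t\WW_\tau^2\,(\Theta M^{2j+2})(Z_\tau)\,
d\tau\la M(z)^{2j+2}.
\]
The Cauchy--Schwarz inequality yields \eqref{row}.

\step{Step 3. Conclusion.} By \eqref{sym}, $K(z,z')=\hat K(\check z',\check z)$,
where $\hat K$ is the kernel for the opposite sign and the reversed path
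$\alpha(t-\cdot)$. We use \eqref{row} for $K$ with $j=-1$, and for $\hat K$ with
$j=0$. These two bounds show that $K(z,z')/M(z')$ passes Schur's test.
\end{proof}

\begin{prop}\label{reg}
If $s\ge s_\sigma$, then $S_t$ is bounded on $W^{\sigma,p}(m)$, uniformly for
$t\le1$. If $\beta\le2$ or $s>0$, then $S_2$ is bounded from $W^{-1,p}(m)$ to
$L^p(m)$, and from $L^p(m)$ to $W^{1,p}(m)$.
\end{prop}

\begin{proof}
For $\sigma=-1$, the first claim follows by duality from Lemma~\ref{jac},
applied to $Q^+$ with $q=p'$. For $\sigma=1$, by Lemma~\ref{hardy} it amounts to
\begin{equation}\label{W1}
\|\nabla Q^-_tu\|_p+\|\Gamma Q_t^-u\|_p\la\|\nabla u\|_p+\|\Gamma u\|_p .
\end{equation}
The second term is controlled by Lemma~\ref{gamma}(1) and
Corollary~\ref{gain}. The first is controlled by Lemma~\ref{jac} if
$s\ge s_{-1}$. If $s_1\le s<s_{-1}$, use Lemma~\ref{bismut} with $M=\Gamma$ and
affine paths $\alpha$. This is allowed by Lemma~\ref{gamma}(3).

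For the second claim, apply Lemma~\ref{bismut} with $t=1$ and a cubic path such
that $\ee_0$ is a given unit vector and $\ee_1=0$. This gives
$\|\nabla Q_1u\|_q\la\|Mu\|_q$, with $M=1$ if $\beta\le2$ and $M=H$ if
$\beta>2$. By Corollary~\ref{gain}, $\Gamma Q_1$ is bounded on $L^q$ if
$\beta\le2$, and $HQ_1$ is bounded if $\beta>2$ and $s>0$. Since $\Gamma\la H$,
in both cases
\[
\|\nabla Q_2u\|_q+\|\Gamma Q_2u\|_q\la\|u\|_q .
\]
We conclude by duality for $Q^+$, and by Lemma~\ref{hardy} for $Q^-$.
\end{proof}

\subsection{Instability near a turning point}
The counterexample is a small bump at rest, high on the potential. The Hessian
of $\Psi$ shears it before the diffusion or the decrease of the weight can act.

\begin{prop}\label{blow}
If $\sigma=\pm1$ and $s<s_\sigma$, then
$\sup_{t\le1}\|S_t\|_{W^{\sigma,p}(m)\to W^{\sigma,p}(m)}=\infty$.
\end{prop}

\begin{proof}
Here $\beta>2$. Suppose that the supremum is finite. Take $Q=Q^-$ and $q=p$ if
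$\sigma=1$, and $Q=Q^+$ and $q=p'$ if $\sigma=-1$. By Lemma~\ref{hardy} in the
first case, and by duality in the second,
\begin{equation}\label{absurd}
\|\nabla_xQ_tu\|_q\le C\big(\|\nabla u\|_q+\|\Gamma^{\sigma_+}u\|_q\big),
\qquad t\le1,\ u\in C_c^\infty .
\end{equation}

\step{Step 1. Choice of scales.} For large $n$, put
\[
\omega=n^{1/2-1/\beta},\qquad \vartheta=n^{(s+1-2/\beta)/3},\qquad
\ell=\begin{cases}\min\{1,n^{1/\beta-s}\}&\text{if }\sigma=1,\\
1&\text{if }\sigma=-1.\end{cases}
\]
We write $A\ll A'$ when $A'/A$ is at least a positive power of $n$. The
assumption $s<s_\sigma$ gives $\vartheta\ll\min\{\omega^2,\omega^4\ell^2\}$. The
same bound holds for $\omega$. Indeed, if $\omega>\vartheta$, then
$s<1/2-1/\beta$, so $\ell\ge1/\omega$. We can therefore choose a power $t_n$ of
$n$ with
\[
\max\{\omega,\vartheta\}\ll1/t_n\ll\min\{\omega^2,\omega^4\ell^2\}.
\]
Fix $L\ge1$ and put $r=\omega^2t_n\ell/L$. Then
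\begin{equation}\label{scales}
\ell\ll r,\qquad \sqrt{t_n}\ll r,\qquad rt_n\ll\ell .
\end{equation}

\step{Step 2. The rescaled trajectories.}
Fix $y$ with $\Psi_\infty(y)=1$. Let $x_n=n^{1/\beta}y$ and
$\mathsf A=\nabla^2\Psi_\infty(y)$. This matrix is nonzero, since
$y\cdot\mathsf Ay=\beta(\beta-1)$. Let $\bar Z$ be the trajectory with $B=0$
starting from $(x_n,0)$. Let $Z$ start from $(x_n+\ell\xi,r\eta)$, with
$(\xi,\eta)$ fixed.

By \eqref{scales}, almost surely $\sup_{\tau\le t_n}|B_\tau|=o(r)$. We also have
$r\le t_nn^{1-1/\beta}$. A continuity argument then shows that, on $[0,t_n]$,
both trajectories satisfy
\[
|V|\la t_nn^{1-1/\beta}=o(n^{1/2}),\qquad
|X-x_n|\la\ell+\omega^2t_n^2n^{1/\beta}=o(n^{1/\beta}).
\]
In this convex region, $H\sim n$, $\nabla_v\bb=O(1)$ and
$\nabla_x\bb=\omega^2(\mathsf A+o(1))$. By \eqref{coef},
$\int_0^{t_n}|W|\la t_n+(t_n\vartheta)^3\to0$.

Put $\hat X=(X-\bar X)/\ell$ and $\hat V=(V-\bar V)/r$, and use the time
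variable $\tau/t_n\in[0,1]$. By \eqref{scales},
\[
d\hat X=o(1)\hat V\,d\tau,\qquad
d\hat V=-\big((L\mathsf A+o(1))\hat X+o(1)\hat V\big)\,d\tau+d\hat B,
\qquad\sup|\hat B|\to0 .
\]
So the final value of $(\hat X,\hat V)$ tends to $(\xi,\eta-L\mathsf A\xi)$.

\step{Step 3. Conclusion.} Choose $u\in C_c^\infty$ with
$\mathsf A\nabla_\eta u\not\equiv0$, and set
\[
u_n(x,v)=u\Big(\frac{x-\bar X_{t_n}}\ell,\frac{v-\bar V_{t_n}}r\Big),\qquad
U_n(\xi,\eta)=(Q_{t_n}u_n)(x_n+\ell\xi,r\eta).
\]
By Step 2, $U_n\to u(\xi,\eta-L\mathsf A\xi)$ pointwise and boundedly. On the
support of $u_n$ we have $\Gamma^{\sigma_+}\la1/\ell$. Since $\ell\ll r$,
\eqref{absurd} gives $\limsup\|\nabla_\xi U_n\|_q\le C\|u\|_{W^{1,q}}$, with $C$
independent of $L$. By lower semicontinuity,
\[
L\|\mathsf A\nabla_\eta u\|_q-\|\nabla_\xi u\|_q\le C\|u\|_{W^{1,q}},
\]
which is false for large $L$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}\label{end1}
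Propositions~\ref{reg} and~\ref{blow} give the equivalence in (1). Let
$\sigma=\pm1$, and assume that $\beta\le2$ or $s>0$. This covers both
$s\ge s_\sigma$ and the situation of (3).

By Proposition~\ref{reg}, $S_2$ is bounded from $\EE=W^{\sigma,p}(m)$ to
$L^p(m)$, and from $L^p(m)$ to $\EE$. Write $S_{t+4}=S_2S_tS_2$, with the middle
factor acting on the other space. This shows that $a_e(\EE)=a_e(L^p(m))=a_*$.

If $a_*<0$, then $1/m\in W^{1,p'}$, so $\Pi$ is bounded on $\EE$. The identity
$S_{t+4}-\Pi=S_2(S_t-\Pi)S_2$ then gives $a_0(\EE)=a_0(L^p(m))$, and
\eqref{decay} for $t\ge4$. Together with Section~\ref{end0}, this proves (2). It
also proves (3), since there $\beta>2$ and $a_*=-\infty$.
Corollary~\ref{coro} is the case $s=0$. \qed

\section{Flat confinement}\label{s5}

We prove Theorem~\ref{torus}. Now $m=\jv^k$, $\LL$ is the generator of
\eqref{flat}, and $P_t=S_t^*$ is the Markov semigroup of
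\[
dX=V\,dt,\qquad dV=-\nabla\Phi(V)\,dt+\sqrt2\,dB .
\]
Its density has the same symmetry as in Section~\ref{s3}, with $\Phi$ in place
of $H$.

\subsection{The case $\gamma=2$}
If $k\le d/p'$, then $p>1$. Take $0\le\chi\in C_c^\infty(\R^d\setminus\{0\})$,
$\chi\ne0$. The function $\sum_{j=1}^n2^{-jd}\chi(2^{-j}v)$ has mass $cn$ and
$W^{1,p}(m)$ norm $O(n^{1/p})$. So the mass is unbounded on all three spaces.

If $k>d/p'$, stability in $L^p(m)$ is given by \eqref{MMflat}. Define $Q_t^\pm$
as before, with $m$ and $e^\Phi/m$ in place of $e^{\phi_\pm}$. Then
$\bb=\pm(\nabla\Phi-2\nabla\log m)$, and $\nabla\bb$, $W$ and $\nabla W$ are
bounded. The proof of Lemma~\ref{bismut} applies with $w=\Theta=M=1$. Affine and
cubic paths give both conclusions of Proposition~\ref{reg}. The argument of
Section~\ref{end1} then gives stability for $\sigma=\pm1$.

\subsection{The case $\gamma>2$: sufficiency}\mbox{}

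\step{Step 1. Gain of moments.}
For $j\ge0$, let $P^j_t$ be the Feynman--Kac perturbation of $P_t$ by the
potential $j\jv^{\gamma-2}$. Let $S_t^j$ be its adjoint. By symmetry, $S_t^j$ is
conjugate to $P_t^j$ through $\mu$ and the reflection. Put $w=2-\jv^{-\eps}$ with
$0<\eps<\min\{2,\gamma-2\}$. For $g=w\jv^\ell$ we compute
\begin{align*}
g^{-1}\LL^*g&=-\ell\jv^{\gamma-2}-\eps w^{-1}\jv^{\gamma-2-\eps}
+O(\jv^{\gamma-4}),\\
g\,\LL(g^{-1})&=(d+\gamma-2-\ell)\jv^{\gamma-2}
-\eps w^{-1}\jv^{\gamma-2-\eps}+O(\jv^{\gamma-4}).
\end{align*}
Up to a constant, the middle terms absorb the remainders and any multiple of
$\log\jv$. So we may let the exponent increase linearly in time. For $N\ge0$ and
$t\le1$, It\^o's formula gives
\begin{equation}\label{super}
P^j_t\jv^{\ell+Nt}\la\jv^\ell\ \ (\ell\ge j),\qquad
S_t^j\jv^{-\ell}\la\jv^{-\ell-Nt}\ \ (\ell\ge j+d+\gamma-2).
\end{equation}
These are weighted $L^1$ and $L^\infty$ bounds on $S_t^j$. Interpolation with
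change of weights yields
\begin{equation}\label{gainflat}
\|S_t^jf\|_{L^p(\jv^{k+Nt})}\la\|f\|_{L^p(\jv^k)}\qquad
\text{if }k\ge j+(d+\gamma-2)/p' .
\end{equation}

\step{Step 2. Gradients.}
Since $\nabla^2\Phi\ge-C$, the Jacobian of the stochastic flow is bounded for
$t\le1$. Therefore
\begin{equation}\label{gradP}
|\nabla P_t\varphi|\la P_t|\nabla\varphi| .
\end{equation}
Let $f\in C_c^\infty$ and $f_t=S_tf$. Then $\nabla_xf_t=S_t\nabla_xf$, and
$G=\nabla_vf_t$ solves
\[
\partial_tG=\LL G+\nabla^2\Phi\,G+f_t\nabla\Delta\Phi-\nabla_xf_t,\qquad
|\nabla^2\Phi|\le(\gamma-1)\jv^{\gamma-2}+C .
\]
By symmetry and \eqref{gradP}, $G/\mu$ has polynomial growth. So the
Feynman--Kac formula applies to this system, the required integrability being
provided by \eqref{super}. With $j=\gamma-1$ it gives
\begin{align}
|G|&\la S^j_t|\nabla f|+\int_0^tS^j_{t-\tau}
\big(\jv^{\gamma-2}S_\tau|f|+S_\tau|\nabla f|\big)\,d\tau\notag\\
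&\la S_t^j(|f|+|\nabla f|).\label{gradS}
\end{align}
The last step uses $S_\tau\le S_\tau^j$ and Duhamel's formula for $S_t^j-S_t$.

\step{Step 3. Conclusion.}
Under the condition of Theorem~\ref{torus}, $S_t$ is bounded from
$W^{\sigma,p}(\jv^k)$ to $W^{\sigma,p}(\jv^{k+Nt})$, uniformly for $t\le1$. For
$\sigma=0$ this is \eqref{gainflat} with $j=0$. For $\sigma=-1$ it follows from
that case, \eqref{gradP} and duality. For $\sigma=1$ it follows from
\eqref{gradS} and \eqref{gainflat} with $j=\gamma-1$. Take $N$ so large that
$k+N$ satisfies \eqref{MMflat}. Then $S_t-\Pi=(S_{t-1}-\Pi)S_1$ decays
exponentially, and \eqref{decay} follows.

\subsection{The case $\gamma>2$: necessity}
Assume that $S_t$ is bounded on $W^{\sigma,p}(m)$, uniformly for $t\le1$. Fix a
unit vector $e$ and $\tau>0$. The flow of $\dot\eta=-|\eta|^{\gamma-2}\eta$ at
time $\tau$ sends $e$ to $e/\theta$, where
$\theta=(1+(\gamma-2)\tau)^{1/(\gamma-2)}$. Its Jacobian $J$ at $e$ equals
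$\theta^{1-\gamma}$ on $\R e$ and $\theta^{-1}$ on $e^\perp$.

Let $t_n=\tau n^{2-\gamma}\to0$, and let $\bar V$ be the trajectory without
noise starting from $ne$. Then $\bar V_{t_n}/n\to e/\theta$. Let $V$ start from
$ne+\xi$. In the time variable $n^{\gamma-2}t$, the equation for $V-\bar V$
converges to the linearisation of the above flow, and its noise tends to zero.
Hence $V_{t_n}-\bar V_{t_n}\to J\xi$ almost surely.

For $u\in C_c^\infty(\R^d)$ and $f_n(x,v)=u(v-ne)$, it follows that, in the
sense of distributions,
\[
(S_{t_n}f_n)(\bar V_{t_n}+\cdot)\to u_J:=(\det J)^{-1}u\circ J^{-1}.
\]
By lower semicontinuity,
$\theta^{-k}\|u_J\|_{W^{\sigma,p}}\le C\|u\|_{W^{\sigma_+,p}}$, with $C$
independent of $\theta$ and $u$. If $\sigma=-1$, we replace $u$ by $u(\cdot/R)$
and let $R\to\infty$, which gives the same inequality with $\sigma=0$. Finally,
\[
\|u_J\|_p=\theta^{(d+\gamma-2)/p'}\|u\|_p,\qquad
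\|\partial_eu_J\|_p=\theta^{\gamma-1+(d+\gamma-2)/p'}\|\partial_eu\|_p .
\]
Letting $\theta\to\infty$ gives $k\ge(d+\gamma-2)/p'+(\gamma-1)\sigma_+$. \qed

\end{document}
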